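\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{mainA}{Main theorem A}
\newtheorem*{mainB}{Main theorem B}
\newtheorem*{mainC}{Main theorem C}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathfrak L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
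\newcommand{\one}{\mathbf 1}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Restricted modules at level zero]{Simple restricted modules over the twisted Heisenberg-Virasoro algebra at level zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simple restricted modules over the twisted Heisenberg-Virasoro algebra are known at nonzero level, and at level zero under a non-resonance condition on the central character. We treat level zero without that condition. Let $\mu$ and $z$ be the values of the central elements $h_0$ and $\mathbf c_2$. For $(z,\mu)\ne(0,0)$ we put the simple restricted modules in bijection with simple modules over explicit Noetherian algebras, and we realize all of them by free fields. For $z=\mu=0$ we find a complete invariant and an exact criterion for its occurrence. The simple modules are all induced from finite-dimensional solvable subquotients if and only if $\mu$ is not a non-negative integer multiple of $z$. As an application we classify the simple modules of level zero that contain a singular vector. They need not be highest weight modules.
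\end{abstract}
\subjclass[2020]{17B10, 17B65, 17B68, 17B69}
\keywords{Heisenberg-Virasoro algebra, restricted module, level zero, free field realization, Weyl algebra}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

We work over $\C$ and write $\N=\{0,1,2,\dots\}$. The $n$-th Weyl algebra is denoted by $A_n$, with $A_0=\C$.

The twisted Heisenberg-Virasoro algebra $\LL$ of \cite{ACKP} has a basis consisting of $d_n,h_n$ $(n\in\Z)$ and central elements $\mathbf c_1,\mathbf c_2,\mathbf c_3$, with
\begin{equation}\label{brackets}
\begin{aligned}
[d_m,d_n]&=(m-n)d_{m+n}+\delta_{m+n,0}\tfrac{m^3-m}{12}\mathbf c_1,\\
[d_m,h_n]&=-nh_{m+n}+\delta_{m+n,0}(m^2+m)\mathbf c_2,\\
[h_m,h_n]&=m\delta_{m+n,0}\mathbf c_3 .
\end{aligned}
\end{equation}
On a simple module, $\mathbf c_1,\mathbf c_2,\mathbf c_3$ and $h_0$ act by scalars $c,z,\ell$ and $\mu$. The scalar $\ell$ is the \emph{level}. Let $\LL^+$ be the span of the $d_n,h_n$ with $n>0$. Let $\LL^{(0,n)}$ be the span of the centre and the elements $d_i,h_{n+i}$ $(i\in\N)$.

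\subsection{Restricted modules}
A module is \emph{restricted}, or smooth, if each vector is killed by $d_n$ and $h_n$ for all large $n$. These are the weak modules over the Heisenberg-Virasoro vertex algebras \cite{GW}. The simple restricted modules were classified in \cite{MZ2} for the Virasoro algebra, and in \cite{LPXZ1} for the mirror Heisenberg-Virasoro algebra at level zero. Tan, Yao and Zhao \cite{TYZ} settled every nonzero level, both for the mirror algebra and for $\LL$. By their Main theorem B, a simple restricted $\LL$-module with $\ell\neq0$ is a simple Heisenberg module, or a tensor product of one with a simple Virasoro module, or is induced from a simple $\LL^{(0,-n)}$-module.

At level zero, simple induced $\LL$-modules were constructed and characterized by Chen and Guo \cite{CG}; see also Gao \cite{G}. These modules give a classification when
\begin{equation}\label{nonres}
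\mu+(r+1)z\neq0\quad\text{for all } r\in\Z\setminus\{0\}.
\end{equation}
The same hypothesis is made in the later classification for the $N=1$ super analogue \cite[Main theorem 2]{LPXZ2}. We call $(z,\mu)$ \emph{resonant} if \eqref{nonres} fails. The resonant pairs are those for which Verma modules are reducible \cite{Bi}, and they include the central character of the vacuum module. To our knowledge the simple restricted modules have not been classified for any resonant pair.

\subsection{Free field approach}
Adamovi\'c and Radobolja \cite{AR1} realized $\LL$ at level zero, for $z\ne0$, by a rank two Heisenberg algebra. In \cite{AR2} they used a lattice field $e^c$ and its screening operator to construct logarithmic modules. We use their first realization, and a variant in which $\sum h_nt^{-n-1}$ is the logarithmic derivative of a free field that plays the role of $e^c$. Our main step is to show that, after inverting one mode, a universal $\LL$-module is \emph{isomorphic} to a free field module (Proposition \ref{key}). The classification then follows by an argument modelled on the equivalences of Kashiwara and Skryabin \cite{Sk}.

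\subsection{Main results}
Let $M$ be a simple restricted module of level zero. Each $h_n$ is either injective or locally nilpotent on $M$. We define the \emph{depth} of $M$ by
\[
k=\begin{cases}\max\big(\{0\}\cup\{n: h_n\text{ is injective}\}\big)&\text{if }(z,\mu)\ne(0,0),\\
\max\{n: h_n\text{ is injective}\}&\text{if }z=\mu=0.\end{cases}
\]
The second maximum exists unless all $h_n$ act as zero (Lemma \ref{nak}). In that case $M$ is a Virasoro module and is covered by \cite{MZ2}. Put
\[
M_{k,N}=\{v\in M: h_jv=d_nv=0\text{ for all } j>k,\ n>N\}.
\]
This space is nonzero for large $N$. For $N\ge k\geq0$, the algebra $\LL^{(0,k-N)}$ acts on it through a finite-dimensional solvable quotient $\fa_{k,N}$. We also need the solvable Lie algebras
\[
\fb=\langle H,y\rangle,\qquad \fe=\langle H,x,y\rangle,\qquad [H,y]=y,\quad [H,x]=-x,\quad [x,y]=0 .
\]
In the next three statements $c,z,\mu$ are fixed, the level is zero, and modules are taken up to isomorphism.

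\begin{mainA}[Theorem \ref{thmA}]
Consider the simple restricted modules $M$ of depth $k\ge0$ with $M_{k,N}\ne0$.
\begin{enumerate}
\item[(i)] If $N\ge k\ge1$, then $M\mapsto M_{k,N}$ is a bijection onto the simple $\fa_{k,N}$-modules with the given central character on which $h_k$ is injective. Its inverse is induction.
\item[(ii)] If $k=0$, so that $(z,\mu)\neq(0,0)$, then $M\mapsto M_{0,N}$ is a bijection onto all simple modules over the algebra
\[
\cW=\begin{cases}
A_N\otimes\C[\theta]&\text{if \eqref{nonres} holds and } N\ge0,\\
A_{N-1}\otimes U(\fe)&\text{if }\mu=-(r+1)z,\ r\in\Z,\ N\ge r>0,\\
A_N\otimes U(\fb)&\text{if }\mu=-(r+1)z,\ r\in\Z,\ N\ge 0>r.
\end{cases}
\]
Its inverse is an explicit free field construction $X\mapsto F(X)$.
\end{enumerate}
\end{mainA}

Part (i) and the first line of (ii) are essentially known \cite{CG,G}, and our proof includes them at no extra cost. The two resonant lines complete the classification for $(z,\mu)\ne(0,0)$. Together with \cite{TYZ}, they determine the simple weak modules over every universal Heisenberg-Virasoro vertex algebra with $(\ell,z)\neq(0,0)$. What remains is negative depth, which occurs only for $z=\mu=0$.

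\begin{mainB}[Theorem \ref{thmB}]
Let $z=\mu=0$, $k<0$ and $N\ge0$. A simple restricted module of depth $k$ with $M_{k,N}\ne0$ is the socle of a free field module $F(X)$, for a unique simple module $X$ over $A_{N+1}[h_k^{-1}]\otimes\C[\theta]$, where $h_k$ is one of the coordinates of $A_{N+1}$. A given $X$ occurs if and only if some nonzero $v\in X$ satisfies $v\in U(\LL)h_k^av$ for all $a\geq1$.
\end{mainB}

This criterion is exact, but it is less explicit than Main theorem A. Proposition \ref{tests} gives a sufficient condition and a necessary condition in terms of $X$ alone. They agree when $N=0$. For $N\ge1$ we do not have an explicit list of the $X$ that occur.

Finally, we determine when the description by induced modules in \cite{TYZ,CG} remains valid.

\begin{mainC}[Theorem \ref{thmC}]
If $\mu\notin\N z$, every simple restricted module is induced from a simple $\LL^{(0,-n)}$-module for some $n\in\N$. If $\mu\in\N z$, some simple restricted module contains no simple $\LL^{(0,-n)}$-submodule for any $n\in\N$.
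\end{mainC}

\subsection{Organization of the paper}
Section 2 contains preliminaries on the depth. The free field modules are constructed in Section 3, and Main theorems A and B are proved in Section 4. In Section 5 we classify the simple modules with a singular vector, and find that \cite[Theorem 1(ii)]{MZ1} needs the hypothesis \eqref{nonres} at level zero. Section 6 gives the examples that prove Main theorem C.

\section{Notations and preliminaries}

From now on we fix $c,z,\mu\in\C$ and put
\[
U=U(\LL)/(\mathbf c_1-c,\ \mathbf c_2-z,\ \mathbf c_3,\ h_0-\mu).
\]
By Dixmier's form of Schur's lemma, every simple module of level zero is a module over one of these algebras. The $h_n$ commute in $U$, and each $\ad h_n$ is locally nilpotent on $U$. Hence the vectors of a $U$-module that are killed by a power of $h_n$ form a submodule. So $h_n$ is injective or locally nilpotent on a simple module. If that module is restricted, $h_n$ is locally nilpotent for all large $n$. The next lemma shows that the depth is well defined.

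\begin{lem}\label{nak}
Let $z=\mu=0$, and let $M$ be a simple $U$-module on which every $h_n$ is locally nilpotent. Then every $h_n$ acts as zero.
\end{lem}

\begin{proof}
Let $\cH$ be the span of the $h_n$. If the submodule $\cH M$ is nonzero, take $0\ne v\in M$. Then $v=uv$ for some $u\in\cH U$.

Define the size of a word in the $d_i,h_j$ to be the sum of the absolute values of its indices. Write $u$ as a combination of words that each contain a letter $h_j$, and let $C\ge1$ bound their sizes. The relation $h_jd_i=d_ih_j+jh_{i+j}$ preserves the number of letters $h$ and does not increase the size. So $u^n$ is a combination of elements $wh_{j_1}\cdots h_{j_s}$ with $w\in U$, $s\ge n$ and $\sum|j_i|\le Cn$.

At least $n/2$ of these indices satisfy $|j_i|\le 2C$. The finitely many $h_j$ with $|j|\le2C$ commute and are locally nilpotent. Hence $v=u^nv=0$ for large $n$, a contradiction.
\end{proof}

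The possible depths are $k\ge0$ if $(z,\mu)\ne(0,0)$, and $k\neq0$ if $z=\mu=0$. For such a $k$ and $N\ge\max(k,0)$ put
\[
\fm=\operatorname{span}\{\mathbf c_3,\ h_j\ (j>k),\ d_n\ (n>N)\},\qquad \fp=\LL^{(0,k-N)}.
\]
When $k<0$ we work modulo $\mathbf c_2$, which then acts as zero. By \eqref{brackets}, $\fm$ is an ideal of $\fp$, and $\fa=\fa_{k,N}=\fp/\fm$ is finite-dimensional and solvable. For any $U$-module $M$, the space $M_{k,N}$ of vectors killed by $\fm$ is an $\fa$-module.

If $M$ is simple and restricted of depth $k$, then $M_{k,N}\ne0$ for large $N$. Indeed, the $h_j$ with $j>k$ commute and are locally nilpotent, and almost all of them kill a given vector. So they have a common nonzero null vector.

For $k\ne0$ the powers of $h_k$ form an Ore set, and we put $U_k=U[h_k^{-1}]$. We put $U_0=U$. Similarly, $U(\fa)_k$ denotes $U(\fa)$ modulo the central character, with $h_k$ inverted if $k\ne0$.

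We will use the following facts about a simple $\fb$-module $X$. Both $\ker y$ and $yX$ are submodules. So either $y=0$ and $\dim X=1$, or $y$ is bijective. In the second case $H$ has no eigenvector, since an eigenvector $v$ would give a proper nonzero submodule $y\C[y]v$. Thus $X$ is then infinite-dimensional and torsion-free over $\C[H]$. The simple $\fb$-modules were classified by Block \cite{Bl}.

\section{Free field modules}

Fix a possible depth $k$. There are three cases:
\begin{enumerate}
\item[(a)] $z=0$;
\item[(b)] $z\ne0$, and either $k\ge1$ or $\mu\notin\Z z$;
\item[(c)] $z\ne0$, $k=0$, and $\mu=-(r+1)z$ with $r\in\Z$.
\end{enumerate}
Put $\kappa=k$ in cases (a) and (b), and $\kappa=r$ in case (c). Put $\epsilon=1$ in case (b), and $\epsilon=0$ otherwise. Fix $N\ge N_0:=\max(\kappa,0)$.

\subsection{The construction}
Let $\cB$ be the algebra generated by $e_n,q_n$ $(n\in\Z)$ with
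\[
[q_m,e_n]=m\delta_{m+n,0},\qquad [e_m,e_n]=[q_m,q_n]=0,
\]
modified as follows. In cases (a) and (b), set $e_0=\mu$, and invert $e_k$ if $k\ne0$. In case (c), invert $e_r$, and set $e_0=0$ if $r<0$. Thus $e_\kappa$ is invertible in cases (a) and (c), and $e_0=0$ whenever $\kappa<0$. For $j\ne0$ write $\partial_j=-q_{-j}/j$, so that $[\partial_i,e_j]=\delta_{ij}$.

Let $J=\{\kappa-N,\dots,\kappa\}$. Let $\cA\subset\cB$ be generated by $q_0$, the $e_j,q_{-j}$ with $j\in J$, and $e_\kappa^{-1}$ if it has been adjoined. Then $\cB$ is the tensor product of $\cA$ and the Weyl algebra on the $e_j,\partial_j$ with $j\notin J\cup\{0\}$. This Weyl algebra acts on the Fock space
\[
\cF=\C[\,e_j\ (j<\kappa-N),\ q_{-j}\ (j>\kappa,\ j\ne0)\,],
\]
where $1$ is killed by the $e_j$ with $j>\kappa$ and the $q_i$ with $i>N-\kappa$.

Let $Y$ be an $\cA$-module. Then $\cF\otimes Y$ is a $\cB$-module containing $Y=1\otimes Y$. Each vector is killed by $e_n$ and $q_n$ for large $n$, and the $e_j$ with $j>\kappa$ are locally nilpotent. Their common kernel is
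\[
E=\C[\,e_j\ (j<\kappa-N)\,]\otimes Y .
\]
Define $L_n=\sum_{i\in\Z}:\!e_{n-i}q_i\!:$, where $q_i$ stands on the right if $i\ge0$ and on the left if $i<0$. These are the Virasoro operators of a rank two Heisenberg algebra, so on any restricted module (see \cite[\S6.3]{LL})
\begin{equation}\label{sug}
\begin{gathered}
[L_m,e_n]=-ne_{m+n},\qquad [L_m,q_n]=-nq_{m+n},\\
[L_m,L_n]=(m-n)L_{m+n}+\tfrac{m^3-m}{6}\delta_{m+n,0}.
\end{gathered}
\end{equation}
The operators $L_n'=L_n+\epsilon z(n+1)q_n$ satisfy the same Virasoro relations.

Next we define a field $\Gamma(t)=\sum\Gamma_nt^{-n-1}$ in terms of $e(t)=\sum e_nt^{-n-1}$:
\[
\Gamma(t)=e(t)/z\ \text{ in case (b)},\qquad \Gamma(t)=e'(t)/e(t)\ \text{ in cases (a) and (c)}.
\]
The quotient is understood as follows. Let $S\subset\cB$ be the commutative algebra generated by the $e_n$, and by $e_\kappa^{-1}$ if it has been adjoined. On a finitely generated $S$-submodule of $\cF\otimes Y$, the algebra $S$ acts through a quotient $S'$ in which almost all $e_j$ with $j>\kappa$ vanish, and the others generate a nilpotent ideal $I$. The series $\bar e(t)=\sum_{j\le\kappa}e_jt^{-j-1}$ is a unit of $S'((t))$, and $e=\bar e\,(1+\nu)$ with $\nu\in I((t))$. So $e$ is a unit, and
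\begin{equation}\label{log}
\Gamma=\bar e'/\bar e+\big(\log(1+\nu)\big)',\qquad \bar e'/\bar e\in-(\kappa+1)t^{-1}+S'[[t]].
\end{equation}
These definitions are compatible as the submodule grows. They give operators $\Gamma_n$ that commute with each other and with $S$. By \eqref{log}, $\Gamma_0=-\kappa-1$, and the $\Gamma_n$ with $n\ge1$ are locally nilpotent and vanish on $E$.

\begin{pro}\label{real}
The formulas
\begin{equation}\label{action}
d_n=L_n'+\frac{2-c}{24}(n+1)\Gamma_n,\qquad
h_n=\begin{cases}e_n&\text{in cases {\rm(a), (b)}},\\ z\Gamma_n&\text{in case {\rm(c)}}\end{cases}
\end{equation}
make $\cF\otimes Y$ a restricted $U_k$-module, functorially in $Y$.
\end{pro}

\begin{proof}
We claim that
\begin{equation}\label{conn}
[L'_m,\Gamma_n]=-n\Gamma_{m+n}+(m^2+m)\delta_{m+n,0}.
\end{equation}
In case (b) this follows from \eqref{sug}. In the other cases put $\xi=t^{m+1}$, so that $[L_m,e]=(\xi e)'=(\xi'+\xi\Gamma)e$. Commuting $L_m$ with $e\Gamma=e'$ gives, for every vector $v$,
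\[
e\,[L_m,\Gamma]v=\big((\xi e)''-(\xi e)'\Gamma\big)v=e\,(\xi'+\xi\Gamma)'v .
\]
Since $\ad L_m$ preserves $S$, this is an identity of Laurent series with coefficients in the finitely generated $S$-module $Sv+SL_mv$. We may therefore cancel $e$, and we obtain \eqref{conn}.

The brackets $[d_m,h_n]$ follow from \eqref{sug} and \eqref{conn}. Moreover $h_0=\mu$ in all cases. By \eqref{conn},
\[
(n+1)[L'_m,\Gamma_n]-(m+1)[L_n',\Gamma_m]=(m-n)(m+n+1)\Gamma_{m+n}-2(m^3-m)\delta_{m+n,0}.
\]
So the $d_n$ satisfy the Virasoro relations with central charge $2-(2-c)=c$. The remaining assertions are clear from the construction.
\end{proof}

Consider the formal sums
\begin{equation}\label{lambda}
\lambda_n=\sum_{j\le\kappa}e_jq_{n-j}+\epsilon z(n+1)q_n
=u_nq_{n-\kappa}+\big(\text{terms in } q_i,\ i>n-\kappa\big).
\end{equation}
Here $u_n=e_\kappa$, except in case (b) with $k=0$, where $u_n=\mu+(n+1)z$. The three cases were chosen so that \emph{every $u_n$ is invertible}. From \eqref{action} we read off that
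\begin{equation}\label{onE}
\begin{aligned}
d_n&=\lambda_n&&\text{on $E$, for $n\ge1$ (and $n>k$ in case (b))},\\
d_0&=\textstyle\sum_{j\in J}e_jq_{-j}+\epsilon zq_0+\text{a scalar}&&\text{on $Y$}.
\end{aligned}
\end{equation}

\begin{lem}\label{inv}
\begin{enumerate}
\item[(i)] The common kernel of the $h_j$ with $j>k$ on $\cF\otimes Y$ is $E$. Every nonzero subspace stable under these $h_j$ meets $E$.
\item[(ii)] $(\cF\otimes Y)_{k,N}=Y$, and every nonzero $\fm$-stable subspace meets $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim is clear in cases (a) and (b). In case (c) we know that the $h_j$ with $j\ge1$ kill $E$. Conversely, let $v\ne0$ be killed by them, and let $j$ be maximal with $e_jv\ne0$. The coefficient of $t^{-j-2}$ in $e'v=e\Gamma v$ gives $(j+1)e_jv=(\kappa+1)e_jv$. So $j=\kappa$ and $v\in E$. The second claim holds because the $h_j$ with $j>k$ commute, are locally nilpotent, and almost all kill a given vector.

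(ii) By \eqref{onE}, $\fm Y=0$. Let $v\in E\setminus Y$. For $i>N-\kappa$, the element $q_i$ acts on $E$ as $i\,\partial/\partial e_{-i}$. Let $i>N-\kappa$ be maximal with $q_iv\ne0$. Then $d_{i+\kappa}\in\fm$, and
\[
d_{i+\kappa}v=u_{i+\kappa}q_iv
\]
is a nonzero element of $E$ of lower degree in the variables $e_j$, $j<\kappa-N$. Both claims now follow from (i) and induction on this degree.
\end{proof}

\subsection{The universal module}
Let $P=\cF\otimes\cA$ and $\one=1\otimes1$. This is a $(U_k,\cA)$-bimodule. In cases (a) and (b), put $P^0=P$ and $\cW=\cA$. In case (c), grade $\cB$ and $P$ by $\wt e_n=1$ and $\wt q_n=-1$, and let $P^0\subset P$ and $\cW\subset\cA$ be the parts of weight zero. The operators \eqref{action} have weight zero in that case. So $P^0$ is always a $(U_k,\cW)$-bimodule. For a $\cW$-module $X$ define
\[
F(X)=P^0\otimes_{\cW}X .
\]
In cases (a) and (b) this is $\cF\otimes X$. In case (c) it is the weight zero part of $\cF\otimes Y$, where $Y=\cA\otimes_\cW X=\bigoplus_{a\in\Z}e_r^aX$. Thus $F$ is exact, and Lemma \ref{inv} gives
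\begin{equation}\label{star}
F(X)_{k,N}=X,\quad\text{and every nonzero $\fm$-stable subspace of $F(X)$ meets $X$.}
\end{equation}
For $k<0$ we write $\cW=\cD\otimes\C[q_0]$, where $\cD=A_{N+1}[e_k^{-1}]$ is generated by $e_k^{-1}$ and the $e_j,\partial_j$ with $j\in J$.

\begin{pro}\label{key}
\begin{enumerate}
\item[(i)] The map $Q:=U_k/U_k\fm\to P^0$, $u\mapsto u\one$, is an isomorphism.
\item[(ii)] The rule $u\one=\one w(u)$ defines an algebra homomorphism $w:U(\fa)_k\to\cW$. It is bijective if $\kappa\ge0$, and it is an isomorphism onto $\cD$ if $k<0$.
\item[(iii)] If $\kappa\ge0$, then $F(X)\cong\Ind_{\fp}^{\LL}X$ for every $\cW$-module $X$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Let $R_h=\C[h_j: j\le k,\ j\ne0]$, with $h_k$ inverted if $k\ne0$. By the PBW theorem, and since $[h_k,\fm]\subset\fm$, the module $Q$ is spanned by the classes of
\begin{equation}\label{pbw}
d_{n_1}\cdots d_{n_s}f,\qquad n_1\le\dots\le n_s\le N,\quad f\text{ a monomial in }R_h .
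\end{equation}
It suffices to show that their images form a basis of $P^0$.

Let $R\subset S$ be generated by the $e_j$ with $j\le\kappa$, and by $e_\kappa^{-1}$ if it has been adjoined. The module $P$ is free over $R$ on the ordered monomials in the $q_i$, $i\le N-\kappa$, applied to $\one$. Filter $P$ by the degree in these $q_i$. Then
\[
\gr P=R[\,q_i: i\le N-\kappa\,],\qquad \gr P^0=R^0[\,\tilde q_i: i\le N-\kappa\,].
\]
Here $R^0=R$ and $\tilde q_i=q_i$ in cases (a) and (b), while in case (c)
\[
R^0=\C[\,e_{r-j}/e_r: j\ge1\,],\qquad \tilde q_i=e_rq_i .
\]

The action on $\one$ defines a homomorphism $R_h\to R^0$, and this is an isomorphism. This is clear in cases (a) and (b). In case (c), \eqref{log} shows that $h_{-j}$ maps to $zj\,e_{r-j}/e_r$ plus a polynomial in the $e_{r-i}/e_r$ with $1\le i<j$.

The algebra $S$ preserves the filtration, and hence so do the $\Gamma_n$. The $e_j$ with $j>\kappa$ lower it, and the $q_i$ with $i>N-\kappa$ preserve it. Therefore $d_n$ raises the filtration by at most one. It acts on $\gr P$ as multiplication by $\lambda_n$, with $q_i$ set to zero for $i>N-\kappa$. This makes $\lambda_n$ a finite sum.

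By \eqref{lambda}, the $\lambda_n$ with $n\le N$ are obtained from the $\tilde q_i$ with $i\le N-\kappa$ by a triangular matrix over $R^0$ with invertible diagonal entries. Each index $i$ has only finitely many indices above it, so this matrix is invertible. Hence the $\lambda_n$ are free generators of the $R^0$-algebra $\gr P^0$. The image of \eqref{pbw} has leading term $\lambda_{n_1}\cdots\lambda_{n_s}f$. These leading terms form a basis of $\gr P^0$, which proves (i).

(ii) By \eqref{star}, $\fp$ preserves $\one\cW$, so $w$ is well defined. It is multiplicative because the left and right actions commute. If $k<0$, its image lies in $\cD$ by \eqref{onE}.

The algebra $U(\fa)_k$ is spanned by the elements \eqref{pbw} with all $n_i\ge0$ and with $f$ involving only the $h_j$, $j\ge k-N$. These $h_j$, together with $h_k^{-1}$ if $k\neq0$, generate $R^0\cap\cW$. The forms $\lambda_0,\dots,\lambda_N$ are triangular over $R^0\cap\cW$ in $\tilde q_{-\kappa},\dots,\tilde q_{N-\kappa}$. If $\kappa\ge0$, this list contains $\tilde q_0$, so the leading terms form a basis of $\gr\cW$. If $k<0$, they form a basis of $\gr\cD$.

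(iii) By (i) and (ii), $F(X)=Q\otimes_{U(\fa)_k}X$. This is the $U_k$-module induced from $X$. It equals $\Ind_\fp^\LL X$, because Ore localization at $h_k\in\fp$ commutes with induction.
\end{proof}

\begin{lem}\label{alg}
Let $k=0$. Then $\cW\cong A_N\otimes\C[\theta]$ if \eqref{nonres} holds. In case {\rm(c)}, $\cW\cong A_{N-1}\otimes U(\fe)$ if $r>0$, and $\cW\cong A_N\otimes U(\fb)$ if $r<0$.
\end{lem}

\begin{proof}
In cases (a) and (b) take $\theta=q_0$. In case (c) put
\[
x_j=e_j/e_r,\qquad D_j=e_r\partial_j\qquad(j\in J\setminus\{0,r\}).
\]
These elements generate a Weyl algebra, of rank $N-1$ if $r>0$ and of rank $N$ otherwise. If $r=0$, adjoin the central element $\theta=e_0q_0$. If $r\ne0$, adjoin
\begin{equation}\label{Hxy}
H=\sum_{j\in J\setminus\{0\}}e_j\partial_j,\qquad y=e_rq_0,\qquad\text{and, if $r>0$,}\quad x=e_0/e_r .
\end{equation}
These commute with all $x_j,D_j$ and satisfy the relations of $\fe$ or $\fb$. In each case the leading terms of the listed elements freely generate $\gr\cW$.
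\end{proof}

\section{Simple restricted modules of level zero}

We keep the notation of Section 3. By Proposition \ref{key}(i), every $U_k$-module $M$ satisfies
\[
M_{k,N}=\Hom_{U_k}(P^0,M).
\]
So $M_{k,N}$ is naturally a $\cW$-module, and this structure extends the action of $\fa$ via $w$. For $M=F(X)$ it is the given structure on $X$.

\begin{pro}\label{bij}
The functors $M\mapsto M_{k,N}$ and $X\mapsto F(X)$ give mutually inverse bijections between the simple $U_k$-modules with $M_{k,N}\ne0$ and the simple $\cW$-modules.
\end{pro}

\begin{proof}
Let $X$ be simple, and let $M'\subset F(X)$ be a nonzero $U_k$-submodule. By \eqref{star}, $M'_{k,N}$ is a nonzero $\cW$-submodule of $X$, so it equals $X$. Since $P^0=U_k\one$, the space $X$ generates $F(X)$. Hence $M'=F(X)$.

Conversely, let $M$ be simple with $X=M_{k,N}\ne0$. The evaluation map $F(X)\to M$ is the identity on $X$. So it is surjective, and it is injective by \eqref{star}. If $X'\subset X$ is a nonzero submodule, then $F(X')=F(X)$ by simplicity, and $X'=X$ by \eqref{star}.
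\end{proof}

\begin{theo}\label{thmA}
Main theorem A holds. Moreover, if $\kappa\ge0$, then every simple restricted module $M$ of depth $k$ with $M_{k,N}\neq0$ is isomorphic to $\Ind_\fp^\LL M_{k,N}$, and $M_{k,N}$ is a simple $\fp$-module.
\end{theo}

\begin{proof}
Let $k=0$. Then $U_k=U$, and each nonzero $F(X)$ is restricted with all $h_j$, $j>0$, locally nilpotent. So part (ii) follows from Proposition \ref{bij} and Lemma \ref{alg}. If $\kappa\ge0$, the last assertion follows from Proposition \ref{key}(ii) and (iii).

Let $k\ge1$. Let $V$ be an $\fa$-module with the given central character on which $h_k$ is injective. Then $X=V[h_k^{-1}]$ is a $\cW$-module containing $V$. By Proposition \ref{key}(iii) and the PBW theorem,
\[
\Ind_\fp^\LL V\subset\Ind_\fp^\LL X=F(X),\qquad (\Ind_\fp^\LL V)\cap X=V.
\]
So \eqref{star} holds with $\Ind_\fp^\LL V$ and $V$ in place of $F(X)$ and $X$. Also, $\Ind_\fp^\LL V$ is restricted, $h_k$ is injective on it, and the $h_j$ with $j>k$ are locally nilpotent. The proof of Proposition \ref{bij} now applies with induction in place of $F$. This gives part (i) and the last assertion.
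\end{proof}

Now let $z=\mu=0$ and $k<0$. A simple $\cW$-module is a simple $\cD$-module together with a scalar $\theta$ by which $q_0$ acts. Here $h_k=e_k$ need not act surjectively on a simple $U$-module of depth $k$ a priori, so we pass to socles, as in Block's work \cite{Bl}.

\begin{defi}
A simple $\cW$-module $X$ is \emph{admissible} if some nonzero $v\in X$ satisfies $v\in Uh_k^av$ in $F(X)$ for all $a\ge1$.
\end{defi}

\begin{theo}\label{thmB}
Let $z=\mu=0$ and $k<0$, and let $X$ be a simple $\cW$-module. The $U$-module $F(X)$ has nonzero socle if and only if $X$ is admissible, and then the socle is simple. Taking the socle of $F(X)$ gives a bijection from the admissible modules onto the simple restricted modules of depth $k$ with $M_{k,N}\ne0$.
\end{theo}

\begin{proof}
Let $M'\subset F(X)$ be a nonzero $U$-submodule. Proposition \ref{bij} gives $M'[h_k^{-1}]=F(X)$. So for each $v\in F(X)$, the module $M'$ contains $h_k^av$ for all large $a$.

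If $v$ is as in the definition, it follows that $v$ lies in every such $M'$. Hence $Uv$ is the unique simple submodule. Conversely, a simple submodule contains a nonzero $v\in X$ by \eqref{star}, and it is generated by each $h_k^av$. So $X$ is admissible.

Such a submodule $M$ is restricted of depth $k$ and has $M_{k,N}\ne0$. It determines $F(X)=M[h_k^{-1}]$, and hence $X$. Finally, any simple restricted module $M$ of depth $k$ with $M_{k,N}\ne0$ embeds in the simple $U_k$-module $M[h_k^{-1}]$. By Proposition \ref{bij}, that module is some $F(X)$.
\end{proof}

Grade $\cD$ by $\wt e_j=1$ and $\wt\partial_j=-1$. Its part $\cD_{\ge0}$ of non-negative weight is isomorphic to $A_N\otimes U(\fb)$. This is seen as in Lemma \ref{alg}, now with $y=e_k$.

\begin{pro}\label{tests}
Let $z=\mu=0$, $k<0$ and $\theta\in\C$.
\begin{enumerate}
\item[(i)] Let $X$ be a simple $\fa$-module with the given central character on which $h_k$ is injective. Then $X$ is a $\cW$-module with $q_0=\theta$, and $F(X)$ is simple over $U$. In particular, $X$ is admissible.
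\item[(ii)] Every admissible module is simple over $\cD_{\ge0}$.
\item[(iii)] For $N=0$, the admissible modules with $q_0=\theta$ are exactly the infinite-dimensional simple $\fb$-modules.
\end{enumerate}
\end{pro}

\begin{proof}
(i) The subspace $h_kX$ is an $\fa$-submodule, so $h_k$ is bijective. By Proposition \ref{key}(ii), $X$ is a simple $\cD$-module. By \eqref{star}, a nonzero $U$-submodule of $F(X)$ contains $X$. Since $h_k^{-1}X=X$, we have $UX=U_kX=F(X)$.

(ii) Grade $\cF\otimes\cD$ by weight, and let $q_0$ act as $\theta$. Then $h_n$ has weight one, and $d_n$ is the sum of an operator of weight zero and $\theta e_n$. So $(\cF\otimes\cD)_{\ge0}$ is stable under $U$. For a nonzero $\cD_{\ge0}$-submodule $X'\subset X$, it follows that
\[
(\cF\otimes\cD)_{\ge0}X'=\bigoplus_{f}f\otimes e_k^{-\wt f}X'
\]
is a $U$-submodule of $F(X)$, where $f$ runs over the monomials of $\cF$. This submodule meets $X$ in $X'$, and it contains the socle $M$. Thus every such $X'$ contains $M\cap X\ne0$.

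Hence $X$ has a simple $\cD_{\ge0}$-submodule $X^\circ$. Since $e_k\cD_{\ge0}=\cD_{\ge0}e_k$, we get $e_kX^\circ=X^\circ$. So $X^\circ$ is a $\cD$-submodule, and $X^\circ=X$.

(iii) For $N=0$, \eqref{onE} shows that $d_0$ acts on $X$ as $-kH$ plus a scalar. So $\cD_{\ge0}=U(\fb)$ is generated by $w(d_0)$ and $w(h_k)$. Now apply (i), (ii) and the facts on $\fb$-modules in Section 2.
\end{proof}

\begin{rem}
The scalars $c,z,\mu$, the depth $k$, and the least $N\ge N_0$ with $M_{k,N}\ne0$ are invariants of $M$. The space $M_{k,N-1}$ is the kernel of $d_N$ on $M_{k,N}$. So Theorems \ref{thmA} and \ref{thmB} give a list without repetitions if, for $N>N_0$, we keep only those modules on which $d_N=u_Nq_{N-\kappa}$ is injective.
\end{rem}

\section{Application: simple modules with a singular vector}

A \emph{singular vector} is a nonzero vector killed by $\LL^+$. A simple module with a singular vector is restricted, and every element of $\LL^+$ acts on it locally nilpotently. In view of \cite{Bl}, the next theorem is a complete list of such modules at level zero.

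\begin{theo}\label{sing}
The simple $U$-modules with a singular vector are as follows.
\begin{enumerate}
\item[(i)] If \eqref{nonres} holds, they are the Verma modules.
\item[(ii)] If $(z,\mu)$ is resonant and $z\ne0$, they are in bijection with the simple $\fb$-modules. The highest weight modules correspond to the one-dimensional $\fb$-modules.
\item[(iii)] If $z=\mu=0$, they are the simple highest weight Virasoro modules, together with one module $F(X)$ for each triple $(k,\theta,X)$, where $k<0$, $\theta\in\C$, and $X$ is an infinite-dimensional simple $\fb$-module.
\end{enumerate}
\end{theo}

\begin{proof}
In (i) and (ii) the depth is $0$, and the singular vectors span $M_{0,0}$. For (i), apply Theorem \ref{thmA} with $N=0$, where $\cW=\C[\theta]$.

(ii) If $r<0$, take $N=0$, so that $\cW=U(\fb)$. If $r>0$, take $N=r$ and $X=M_{0,r}$. By \eqref{onE}, we have $d_n=\sum_{j=n}^re_jq_{n-j}$ on $X$ for $1\le n\le r$. This system is triangular, so $M_{0,0}$ is the common kernel of $y,D_1,\dots,D_{r-1}$ on $X$. That kernel is stable under $\fe$. It is nonzero exactly when
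\[
X=\C[x_1,\dots,x_{r-1}]\otimes X'
\]
for a simple module $X'$ over $\fe/\C y\cong\fb$, and then it equals $X'$.

For either sign of $r$, \eqref{onE} shows that $d_0$ acts on $M_{0,0}$ as $-rH$ plus a scalar. So $M$ is a highest weight module exactly when $H$ has an eigenvector on $M_{0,0}$. This happens exactly when $\dim M_{0,0}=1$.

(iii) If all $h_n$ act as zero, then $M$ is a highest weight module by the Virasoro case of \cite[Theorem 1]{MZ1}. Otherwise the depth $k$ is negative. The element $h_j$ preserves the space of vectors killed by all $d_n$ with $n>0$ and all $h_i$ with $i>j$. Starting from a singular vector, we apply suitable powers of $h_{-1},\dots,h_{k+1}$ in turn, and find that $M_{k,0}\ne0$. Now use Theorem \ref{thmB} and Proposition \ref{tests}.
\end{proof}

\begin{rem}
For the one-dimensional $\fb$-modules in (ii), counting monomials in $F(X)$ recovers Billig's character $(1-q^{|r|})\prod_{n\ge1}(1-q^n)^{-2}$ \cite{Bi}. The elements $x$ and $y$ of \eqref{Hxy} correspond to the singular vectors in Verma modules found in \cite{Bi,AR1,AR2}.
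\end{rem}

\begin{rem}
Theorem 1(ii) of \cite{MZ1} states that a simple $\LL$-module on which the positive root vectors are locally nilpotent is a highest weight module. By Theorem \ref{sing}, this fails at level zero for every resonant pair $(z,\mu)$. The proof in \cite{MZ1} relies on the irreducibility of generic Verma modules, which does not hold for these pairs.

One counterexample can be checked directly. If $\mu=-2z$, then $[d_1,h_{-1}]=0$ in $U$. So $\LL^{(0,-1)}$ acts on $\C[d_0]$, with $\LL^+$ acting as zero and $h_{-1}f(d_0)=f(d_0-1)$. Any simple quotient of the induced module has a singular vector fixed by $h_{-1}$. No highest weight module has such a vector.
\end{rem}

\section{Examples}

We construct simple restricted modules that contain no simple $\LL^{(0,-n)}$-submodule for any $n\in\N$. Such a module is not even a quotient of a module induced from a simple $\LL^{(0,-n)}$-module.

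\begin{exa}\label{ex1}
Let $z\ne0$ and $\mu\in\N z$, so that $r<0$. Take $k=N=0$, and let $X$ be any infinite-dimensional simple $\fb$-module. One example is $X=\C[H]$ with $yf(H)=f(H-1)$. The module $F(X)$ is simple by Theorem \ref{thmA}.

Let $V\subset F(X)$ be a nonzero $\LL^{(0,-n)}$-submodule. By \eqref{star}, it contains a nonzero $v\in X$. The vector $d_0v$ generates the $\LL^{(0,-n)}$-submodule
\[
V'=\C[h_{-1},\dots,h_{-n}]\,\C[d_0]\,d_0v\subset V .
\]
Here the $h_{-j}$ act as polynomials without constant term in the variables $e_{r-i}/e_r$. So $V'\cap X=\C[d_0]d_0v$. On $X$, the element $d_0$ acts as $-rH$ plus a scalar, so $X$ is torsion-free over $\C[d_0]$. Hence $V'\ne0$ and $v\notin V'$. Thus $V$ is not simple.
\end{exa}

\begin{exa}\label{ex2}
Let $z=\mu=0$, $k=-1$, $N=1$ and $\theta=0$. In this example write $x_j=h_{-j}=e_{-j}$ and $\delta_j=\partial/\partial x_j$. Consider the simple $\cD$-module
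\[
X=\C[x_1^{\pm1},x_2^{\pm1}]\,\omega,\qquad \omega=\exp(1/x_2).
\]
Then $E=\C[x_1^{\pm1},x_2^{\pm1},x_3,x_4,\dots]\,\omega$. By \eqref{action}, on $E$ we have
\[
d_{-1}=\sum_{i\ge1}i\,x_{i+1}\delta_i,\qquad d_m=\sum_{i\ge1}(m+i)\,x_i\delta_{m+i}\quad(m\ge0).
\]

The module $X$ is admissible. Indeed,
\begin{align*}
x_2^2\,d_{-1}(x_1^ix_2^j\omega)&=i\,x_1^{i-1}x_2^{j+3}\omega+2x_3(jx_2-1)\,x_1^ix_2^j\omega,\\
d_0(x_2^j\omega)&=2j\,x_2^j\omega-2x_2^{j-1}\omega .
\end{align*}
The first identity shows that $Ux_1^a\omega$ contains $x_2^{3a}\omega$. The second then shows that it contains $\omega$. So $M=U\omega$ is simple, by the proof of Theorem \ref{thmB}.

Suppose that $V\subset M$ is a simple $\LL^{(0,-n)}$-submodule. The space $E$ is stable under $\LL^{(0,-n)}$, and it meets $V$ by Lemma \ref{inv}(i). So $V\subset E$. Put $G=\C[x_1,x_2^{\pm1},x_3,\dots]\,\omega$. The spaces $x_1^aG$ $(a\in\Z)$ are $\LL^{(0,-n)}$-submodules with union $E$ and intersection $0$. So for some $a$,
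\[
V\subset x_1^aG,\qquad V\cap x_1^{a+1}G=0 .
\]
Take $0\ne v\in V$, and let $j$ be maximal with $\delta_jv\ne0$. Then $j\ge2$, because $\delta_2$ is injective on $E$. Now $d_{j-1}v=jx_1\delta_jv$ is a nonzero element of $V\cap x_1^{a+1}G$, a contradiction.

This example also shows that the modules in Proposition \ref{tests}(i) do not exhaust the admissible ones.
\end{exa}

\begin{theo}\label{thmC}
Main theorem C holds.
\end{theo}

\begin{proof}
If $\mu\notin\N z$, then $(z,\mu)\ne(0,0)$, and $\kappa\ge0$ for every possible depth. So Theorem \ref{thmA} applies, with $n=N-k$ for any sufficiently large $N$. If $\mu\in\N z$, use Example \ref{ex1} when $z\ne0$, and Example \ref{ex2} when $z=0$.
\end{proof}

\end{document}
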